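\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\numberwithin{equation}{section}

\begin{document}
\title[Products of consecutive integers]{How often is an integer a product of consecutive integers?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Falling factorials, Singmaster's conjecture, auxiliary polynomials}

\begin{abstract}
Abbott, Erd\H{o}s and Hanson proved in 1974 that an integer $N$ can be written as a product of consecutive positive integers in $O(\sqrt{\log N})$ ways. We show that the number of ways is
$$O_\varepsilon\big((\log N)^{\varepsilon}\big)$$
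for every $\varepsilon>0$. The same holds for products of consecutive values of any nonconstant integer polynomial. The proof combines an auxiliary polynomial that vanishes on tuples of solutions, a zero estimate, and a bound for sums of reciprocals.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

In their 1974 note ``On the number of times an integer occurs as a binomial coefficient,'' Abbott, Erd\H{o}s and Hanson \cite{AEH} studied the number $M(N)$ of solutions of
\begin{equation}\label{consecutive}
(n+1)(n+2)\cdots(n+k)=N
\end{equation}
in integers $n\geq 0$ and $k\geq 1$. Different blocks can have the same product, as in
$$
14\cdot 15=5\cdot 6\cdot 7,\qquad 8\cdot 9\cdot 10=2\cdot3\cdot4\cdot5\cdot6,\qquad 55\cdot56\cdot57=19\cdot20\cdot21\cdot22.
$$
Such coincidences appear to be rare, and one expects $M(N)$ to be bounded. This is the analogue for falling factorials of Singmaster's conjecture \cite{Singmaster} on Pascal's triangle. Abbott, Erd\H{o}s and Hanson proved (Theorem 4 of \cite{AEH}) that
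\begin{equation}\label{AEHbound}
M(N)=O\big(\sqrt{\log N}\big).
\end{equation}

As far as we know, (\ref{AEHbound}) has not been improved since. Later results concern very short or very long blocks. Beukers, Shorey and Tijdeman \cite{BST} showed that two fixed distinct lengths give only finitely many coincidences. Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen (Theorem 1.8 of \cite{MRSTT}), building in part on work of Kane \cite{Kane} on binomial coefficients, proved that for fixed $\varepsilon>0$ and large $N$ at most two solutions satisfy $n\geq1$ and $k\geq\exp\big((\log (n+k))^{2/3+\varepsilon}\big)$. Neither result reaches the range $k\asymp\log n\asymp\sqrt{\log N}$, which is responsible for the square root in (\ref{AEHbound}).

We show that the exponent $1/2$ can be replaced by any positive number. The argument applies to the values of an arbitrary polynomial. For $f\in\Z[X]$, let $M_f(N)$ be the number of solutions of
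\begin{equation}\label{main-eq}
|f(n+1)f(n+2)\cdots f(n+k)|=N
\end{equation}
in integers $n\geq0$ and $k\geq1$. Throughout, $\log_j$ denotes the $j$-fold iterated natural logarithm.

\begin{thm}\label{main}
If $f\in\Z[X]$ is nonconstant and $N$ is sufficiently large in terms of $f$, then
$$
M_f(N)\leq(\log N)^{3\log_4N/\log_3N}.
$$
In particular, $M(N)=O_\varepsilon\big((\log N)^\varepsilon\big)$ for every $\varepsilon>0$.
\end{thm}

\begin{remark}
We do not prove that $M(N)$ is bounded. The main part of our argument does not distinguish (\ref{consecutive}) from the equation $n^k=N$, which has more than $(\log N)^{1/(2\log_3N)}$ solutions when $N=2^\nu$ and $\nu$ has many divisors. Nor does the theorem cover binomial coefficients. There a factor $(k!)^{1/k}$ appears, and the identity (\ref{collapse}) below is lost.
\end{remark}

Here is the plan of the proof when $f(X)=X$. Solutions with small $n$ are counted by a $p$-adic valuation. For the remaining solutions, $n$ is a Laurent series in $N^{1/k}$ whose coefficients are polynomials in $k$. We consider $r+1$ solutions at a time, with lengths $k_0,\dots,k_r$, and use the identity
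\begin{equation}\label{collapse}
N^{1/k_0}\cdots N^{1/k_r}=e^{w\log N},\qquad w:=\frac1{k_0}+\dots+\frac1{k_r}.
\end{equation}
The right side is very close to a polynomial in the single rational number $w$. This yields a nonzero polynomial that vanishes on all tuples of solutions of comparable length, and whose degree is large only in $w$. On the other hand, if there are many solutions, then $w$ takes far more values than this degree. A zero estimate turns this into a contradiction.

Several ideas come from earlier work. Loxton \cite{Loxton} used many solutions simultaneously, through linear forms in logarithms, to count perfect powers in short intervals. Taylor approximation is used to count integer points on curves by Bombieri and Pila \cite{BP}, and in the present circle of problems by Kane \cite{Kane}. Auxiliary functions that are made small by the box principle are standard in transcendence theory (see Waldschmidt \cite{Waldschmidt}). Other sources are noted where they are used.

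\section{Nuts and bolts}

This section disposes of the solutions with small $n$, expands the others in series, and establishes the zero estimate. After changing the sign of $f$ if necessary, we write
$$f(X)=c\,(X+\xi_1)\cdots(X+\xi_g),\qquad c\geq1.$$
We always assume that $N$ is large in terms of $f$, and implied constants depend only on $f$. We fix the parameters
\begin{gather*}
W:=\exp\left(\frac{5\log_2N\log_4N}{2\log_3N}\right),\qquad \Lambda:=\lceil\log_2N\rceil,\qquad r:=\lceil\log_3N\rceil,\\
A:=\Lambda^{10r},\qquad d:=A^{2r},\qquad m:=Ad.
\end{gather*}
Since $\log m=O((\log_3N)^3)$, they satisfy
\begin{equation}\label{params}
\log N\leq e^{\Lambda},\qquad 20(r+1)\leq\Lambda,\qquad \Lambda^{10}\leq m,\qquad m^6\leq W\leq\log N.
\end{equation}
The factors in (\ref{main-eq}) are nonzero integers, and all but $O(1)$ of them have absolute value at least $3$. Hence every solution has $k\leq\log N$. We call a solution {\it small} if $n\leq e^W$, and {\it large} otherwise.

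\subsection{Small solutions}
For $f(X)=X$, the next lemma is the known comparison of $2$-adic valuations (see Section 5 of \cite{MRSTT}).

\begin{lem}\label{small}
There are $O(W)$ small solutions.
\end{lem}
\begin{proof}
Let $f_0\in\Z[X]$ be the primitive squarefree part of $f$. Infinitely many primes divide values of $f_0$, so we may fix one, $p$, that divides neither $c$ nor the discriminant of $f_0$. By Hensel's lemma,
$$f(X)=f_1(X)(X-\eta_1)\cdots(X-\eta_s),$$
where $s\geq1$, the $\eta_i\in\Z_p$ need not be distinct, and $f_1\in\Z_p[X]$ has no root modulo $p$.

There is an integer $E$, with $W\leq E=O(W)$, such that $v_p(f(n+j))\leq E$ for every small solution and every $1\leq j\leq k$. Since $p^E>k$, for each $i$ we have
$$
\sum_{j=1}^kv_p(n+j-\eta_i)=\sum_{\nu=1}^E\left(\frac{k}{p^\nu}+O(1)\right)=\frac{k}{p-1}+O(W).
$$
Thus $v_p(N)=sk/(p-1)+O(W)$, which leaves $O(W)$ values of $k$. Each gives $O(1)$ values of $n$, because the left side of (\ref{main-eq}) is strictly increasing once $n$ exceeds a constant depending only on $f$.
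\end{proof}

\subsection{Series for the large solutions}
By the same monotonicity, a large solution is determined by its length $k$. We denote it by $(n_k,k)$, and we put
$$
z:=\frac{\log N}{g},\qquad \theta_k:=c^{-1/g}e^{z/k}.
$$

\begin{lem}\label{series}
For integers $\alpha,j\geq0$ there are polynomials $b_{\alpha,j}\in\Q[X]$ of degree at most $j$, with $b_{\alpha,0}=1$, such that every large solution satisfies $n_k\leq2\theta_k$ and
$$
n_k^\alpha=\sum_{j=0}^\infty b_{\alpha,j}(k)\,\theta_k^{\alpha-j},\qquad |b_{\alpha,j}(k)|\leq2^\alpha(6\log N)^j.
$$
\end{lem}
\begin{proof}
We have $|j+\xi_i|\leq2\log N$ for $1\leq j\leq k$. With principal branches, the function
$$
G(u):=\prod_{i=1}^g\prod_{j=1}^k\big(1+(j+\xi_i)u\big)^{1/(gk)}
$$
is therefore holomorphic on $|u|\leq1/(4\log N)$. On this disc it satisfies $1/2\leq|G|\leq3/2$, and it is positive for real $u$. Equation (\ref{main-eq}) says that $\theta_k=n_kG(1/n_k)$, so $n_k\leq2\theta_k$.

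If $|v|<1/(6\log N)$, then by Rouch\'e's theorem the equation $u=vG(u)$ has exactly one root $u(v)$ in the disc. This root is simple, and so it is holomorphic in $v$. Since $\theta_k\geq e^W/2$, we may take $v=1/\theta_k$, and then $u(v)=1/n_k$. Hence $(n_k/\theta_k)^\alpha$ is the value of $G(u(v))^{-\alpha}$ at $v=1/\theta_k$. Let $b_{\alpha,j}(k)$ be the $j$th Taylor coefficient of this function. The stated bound is Cauchy's inequality.

It remains to see how the coefficients depend on $k$. For $\nu\geq1$, the coefficient of $u^\nu$ in $\log G$ is
$$
\frac{(-1)^{\nu-1}}{\nu gk}\sum_{j=1}^k\sum_{i=1}^g(j+\xi_i)^\nu.
$$
The double sum is a rational polynomial in $k$ of degree $\nu+1$ with no constant term, so this coefficient is a polynomial of degree $\nu$ in $k$. It follows that the coefficient of $u^\nu$ in any fixed power of $G$ is a polynomial of degree at most $\nu$. For $j\geq1$, Lagrange inversion shows that $b_{\alpha,j}(k)$ is the coefficient of $u^{j-1}$ in $-(\alpha/j)(\log G)'G^{j-\alpha}$. This is a polynomial of degree at most $j$.
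\end{proof}

We call a set $\K$ {\it crowded} if it consists of at least $W$ lengths of large solutions, and $\K\subset[K,2K)$ for some power of two $K$. Our goal is to show that there is no crowded set. For the rest of this section, suppose that $\K$ is crowded, and put
$$t:=\#\K,\qquad h:=z/K,\qquad T:=A\lceil h\rceil.$$
For $k\in\K$ we have $e^W/2\leq\theta_k\leq e^h$ and $\theta_k\geq c^{-1/g}e^{h/2}$. Together with (\ref{params}) and Lemma~\ref{series}, this gives
\begin{equation}\label{sizes}
m^5\leq h\leq\log N,\qquad 1\leq\theta_k\leq e^h,\qquad \frac{6\log N}{\theta_k}\leq e^{-h/4},\qquad \left|\frac{n_k}{\theta_k}-1\right|\leq4e^{-h/4}.
\end{equation}

\subsection{Solutions on algebraic curves}
Few of the points $(n_k,1/k)$ can lie on a curve of low degree. Let $\Phi$ be the space of real polynomials in $x_1,\dots,x_r,a_1,\dots,a_r$ of degree less than $A$ in each variable, so that $\dim\Phi=d$. We evaluate such a polynomial at $(k_1,\dots,k_r)\in\K^r$ by setting $x_l=n_{k_l}$ and $a_l=1/k_l$.

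\begin{lem}\label{curves}
For a crowded set $\K$, we have the following bounds.
\begin{enumerate}
\item If $Q\in\R[x,a]$ is nonzero, with $\deg_xQ<A$ and $\deg_aQ<d$, then $Q(n_k,1/k)=0$ for fewer than $m^2$ elements $k\in\K$.
\item A nonzero $\varphi\in\Phi$ vanishes at no more than $rm^2t^{r-1}$ elements of $\K^r$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Suppose that $Q$ vanishes for $m^2$ values of $k$, and put $\Gamma:=2\Lambda m^2$. Arrange the corresponding numbers $y=z/k$ in increasing order, and cut the list into $m$ runs of $m$ terms. Either some run has diameter at most $\Gamma$, or the first terms of the runs are at least $\Gamma$ apart. We may therefore choose $y_1<\dots<y_m$ from the list so that either all consecutive gaps are at least $\Gamma$, or $y_m-y_1\leq\Gamma$. Let $X_1,\dots,X_m$ be the corresponding values of $n_k$. Since $Q\neq0$, the $m\times m$ determinant
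$$
\Delta:=\det\big(X_i^\alpha y_i^\beta\big),
$$
with rows $1\leq i\leq m$ and columns $0\leq\alpha<A$, $0\leq\beta<d$ in lexicographic order, is zero. We rule this out in both cases.

Suppose first that the gaps are at least $\Gamma$. By (\ref{sizes}), we have $X_{i+1}/X_i\geq e^\Gamma/2$. Laplace expansion along the groups of columns with a common $\alpha$ gives
$$
\Delta=\sum_\sigma C_\sigma X_1^{\sigma(1)}\cdots X_m^{\sigma(m)},
$$
where $\sigma$ runs over the maps $\{1,\dots,m\}\to\{0,\dots,A-1\}$ whose fibers have $d$ elements. Up to sign, $C_\sigma$ is a product of Vandermonde determinants in the $y_i$. As $0<y_i\leq\log N$, we have $1\leq|C_\sigma|\leq e^{\Lambda m^2}$. If $i<i'$ and $\sigma(i)>\sigma(i')$, then exchanging these two values multiplies the monomial by at least $e^\Gamma/2$. So the monomial of the unique nondecreasing $\sigma$ exceeds every other monomial by at least this factor. There are at most $A^m\leq e^{m^2}$ terms, and $e^\Gamma/2>e^{(\Lambda+1)m^2}$. Hence $\Delta\neq0$.

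Now suppose that $s_i:=y_i-y_1\leq\Gamma$ for all $i$. By (\ref{sizes}) and column operations, $\Delta$ is a nonzero multiple of
$$
\Delta_1:=\det\big((1+\varepsilon_i)^\alpha e^{\alpha s_i}s_i^\beta\big),\qquad |\varepsilon_i|\leq4e^{-h/4}.
$$
We compare $\Delta_1$ with $\Delta_0:=\det(e^{\alpha s_i}s_i^\beta)$. The entries of $\Delta_0$ lie in $[0,e^{m\Gamma}]$, and so
\begin{equation}\label{perturb}
|\Delta_1-\Delta_0|=O\big(m!\,e^{m^2\Gamma}m^2e^{-h/4}\big)=O\big(e^{-m^5/5}\big).
\end{equation}
A standard positivity argument bounds $\Delta_0$ from below. For $0\leq\lambda_1<\dots<\lambda_m$, the Cauchy--Binet formula gives
$$
\det\big(e^{\lambda_js_i}\big)=\sum_{0\leq\nu_1<\dots<\nu_m}\frac{\det(s_i^{\nu_l})\det(\lambda_j^{\nu_l})}{\nu_1!\cdots\nu_m!}\geq\frac{\prod_{i<j}(s_j-s_i)(\lambda_j-\lambda_i)}{0!\,1!\cdots(m-1)!},
$$
because generalized Vandermonde determinants at increasing nonnegative points are nonnegative. Take the $\lambda_j$ to be the numbers $\alpha+\beta\delta$, divide by those differences $\lambda_j-\lambda_i$ that belong to a common $\alpha$, and let $\delta\to0^+$. The left side tends to $\Delta_0/(0!\,1!\cdots(d-1)!)^A$, and the remaining differences tend to positive integers. Since $s_{i+1}-s_i\geq z/(\log N)^2\geq e^{-2\Lambda}$, we obtain
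$$\Delta_0\geq e^{-\Lambda m^2}m^{-m^2}\geq e^{-2m^3}.$$
By (\ref{perturb}), we again have $\Delta\neq0$.

(2) This is the Schwartz--Zippel induction on the number of pairs $(x_l,a_l)$. Regard $\varphi$ as a polynomial in the last pair, and choose a nonzero coefficient. By induction, this coefficient vanishes for at most $(r-1)m^2t^{r-2}$ choices of $(k_1,\dots,k_{r-1})$. For every other choice, (1) leaves fewer than $m^2$ values of $k_r$.
\end{proof}

\subsection{Sums of reciprocals}
The next lemma is a version, for arbitrary sets, of an estimate of Karatsuba for intervals (see \cite{Karatsuba,BG}).

\begin{lem}\label{reciprocals}
For every real number $y$, at most $t^r/(\log N)^3$ elements of $\K^r$ satisfy
$$\frac1{k_1}+\dots+\frac1{k_r}=y.$$
\end{lem}
\begin{proof}
The number in question is at most $\sqrt E$, where $E$ counts the solutions in $\K^{2r}$ of
$$
\frac1{k_1}+\dots+\frac1{k_r}=\frac1{k_{r+1}}+\dots+\frac1{k_{2r}}.
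$$
In such a solution, no prime power $p^\nu$ divides $k_l$ for exactly one index $l$. Hence the set $\{l:p^\nu\mid k_l\}$ can be partitioned into sets $I$ of size two or three. Assigning a factor $p$ to each part, for every $p^\nu$, we obtain positive integers $u_I$, indexed by the subsets of $\{1,\dots,2r\}$ of size two or three, with $k_l=\prod_{I\ni l}u_I$. Therefore
$$
E\leq\sum_{(u_I)}\chi_1\cdots\chi_{2r},
$$
where $\chi_l$ is the indicator of the condition $\prod_{I\ni l}u_I\in\K$. It depends on $q:=r(2r-1)$ of the variables.

By Cauchy--Schwarz, the sum of a termwise product of two or more nonnegative sequences is at most the product of their $\ell^2$-norms. Each variable $u_I$ occurs in at least two of the $\chi_l$. Summing over one variable at a time, we obtain the following case of Finner's inequality \cite{Finner}:
$$
E\leq\prod_{l=1}^{2r}\bigg(\sum_{(u_I)_{I\ni l}}\chi_l^2\bigg)^{1/2}\leq(tD)^r.
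$$
Here $D$ is the largest number of ordered factorizations of an integer $k\leq\log N$ into $q$ positive factors.

A prime power $p^\nu$ has at most $\min\{(\nu+1)^q,q^\nu\}$ such factorizations. We use the first bound for $p\leq Y:=(\log_2N)^{9/10}$ and the second for $p>Y$. This gives
$$
\log D\leq qY\log(1+2\log_2N)+\frac{\log q\,\log_2N}{\log Y}=\left(\frac{20}9+o(1)\right)\frac{\log_2N\log_4N}{\log_3N}.
$$
Thus $D\leq W^{9/10}$. Since $t\geq W$, we conclude that $\sqrt E\leq t^rW^{-r/20}\leq t^r(\log N)^{-(\log_4N)/8}$, which suffices for large $N$.
\end{proof}

\subsection{A zero estimate}
We need a fact about translates of polynomials. Its value is that the bound does not depend on their degrees.

\begin{lem}\label{wronskian}
Suppose that $S(y,a)=\sum_{i=1}^sp_i(y)q_i(y-a)$ is nonzero, where the $p_i$ and $q_i$ are real polynomials. Then the leading coefficient of $S$ with respect to $y$ has degree less than $s$ in $a$.
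\end{lem}
\begin{proof}
We may replace the $q_i$ by a basis of their span whose members have distinct degrees, since this does not increase $s$. For $q$ in the span, the Wronskian of $q_1,\dots,q_s,q$ is zero. Expanding it along the last column gives
$$\omega_sq^{(s)}+\dots+\omega_1q'+\omega_0q=0,$$
with polynomials $\omega_j$ that do not depend on $q$. Here $\omega_s$ is the Wronskian of $q_1,\dots,q_s$. Its degree is exactly $\sum_i\deg q_i-\binom s2$, because its coefficient in that degree is a nonzero multiple of the Vandermonde determinant of the numbers $\deg q_i$. Counting derivatives shows that $\deg\omega_j\leq\deg\omega_s-(s-j)$. We therefore have
$$
\sum_{j=0}^s(-1)^j\,\frac{\omega_j(y-a)}{\omega_s(y-a)}\,\frac{\partial^jS}{\partial a^j}(y,a)=0,
$$
and for fixed $a$ the quotients with $j<s$ tend to zero as $y\to\infty$. Dividing by $y^{\deg_yS}$ and passing to the limit, we see that the $s$th derivative of the leading coefficient vanishes.
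\end{proof}

We call a real polynomial in $x_0,\dots,x_r,a_1,\dots,a_r,w$ {\it admissible} if its degree is less than $T$ in $w$ and less than $A$ in every other variable. There is no variable $a_0$. We evaluate such a polynomial at $(k_0,\dots,k_r)\in\K^{r+1}$ by setting
\begin{equation}\label{evaluate}
x_l=n_{k_l},\qquad a_l=\frac1{k_l},\qquad w=\frac1{k_0}+\dots+\frac1{k_r}.
\end{equation}

\begin{prop}\label{zero}
If $\K$ is crowded, then no nonzero admissible polynomial vanishes on all of $\K^{r+1}$.
\end{prop}
\begin{proof}
Suppose that $P$ is such a polynomial, and write $P=\sum_{\alpha<A}x_0^\alpha P_\alpha(w)$ with $P_\alpha\in\Phi[w]$. Let $\Phi_0\subset\Phi$ be the span of all coefficients of all the $P_\alpha$. Its dimension $d_0$ satisfies $1\leq d_0\leq d$. For $k\in\K$, put
$$
F_k(y):=\sum_{\alpha<A}n_k^\alpha\,P_\alpha(y+1/k)\in\Phi_0[y].
$$

We claim that the $F_k$ span $\Phi_0\otimes\R(y)$ over $\R(y)$. If not, then after clearing denominators there is a nonzero polynomial $\lambda(y)$, with coefficients in the dual of $\Phi_0$, such that $\langle F_k(y),\lambda(y)\rangle=0$ for all $k\in\K$. Define
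$$S_\alpha(y,a):=\langle P_\alpha(y),\lambda(y-a)\rangle.$$
Replacing $y$ by $y-1/k$, we obtain the polynomial identities
\begin{equation}\label{identity}
\sum_{\alpha<A}n_k^\alpha\,S_\alpha(y,1/k)=0\qquad(k\in\K).
\end{equation}
The $S_\alpha$ are not all zero. Otherwise, as $y$ and $y-a$ are independent variables, each coefficient of $\lambda$ would annihilate each coefficient of each $P_\alpha$, and $\lambda$ would be zero.

Let $\nu$ be the largest of the degrees $\deg_yS_\alpha$, and let $Q_\alpha(a)$ be the coefficient of $y^\nu$ in $S_\alpha$. In a basis of $\Phi_0$, each $S_\alpha$ is a sum of $d_0$ products of the kind in Lemma~\ref{wronskian}. So each $Q_\alpha$ is zero or has degree less than $d$. The polynomial $Q(x,a):=\sum_\alpha x^\alpha Q_\alpha(a)$ is nonzero, and (\ref{identity}) shows that $Q(n_k,1/k)=0$ for every $k\in\K$. Since $t\geq m^2$, this contradicts Lemma~\ref{curves}~(1), and the claim follows.

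By the claim, some $d_0$ of the $F_k$ have a nonzero determinant $\Delta(y)\in\R[y]$ with respect to a basis of $\Phi_0$. Its degree is less than $dT=m\lceil h\rceil\leq2(\log N)^2$. Fix a nonzero $\varphi\in\Phi_0$. Let $(k_1,\dots,k_r)\in\K^r$, and put $y_0:=1/k_1+\dots+1/k_r$. For each $k\in\K$, the value of $F_k(y_0)\in\Phi_0$ at $(k_1,\dots,k_r)$ is the value of $P$ at $(k,k_1,\dots,k_r)$, which is zero. If $\Delta(y_0)\neq0$, then the $F_k(y_0)$ span $\Phi_0$, and so $\varphi$ vanishes at $(k_1,\dots,k_r)$.

Thus every element of $\K^r$ either is a zero of $\varphi$, or has a sum of reciprocals that is a root of $\Delta$. Lemma~\ref{curves}~(2) and Lemma~\ref{reciprocals} now give
$$
t^r\leq rm^2t^{r-1}+\frac{2t^r}{\log N}.
$$
This is impossible, because $t\geq m^6$ and $r\leq m$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Suppose that $\K$ is crowded. We construct a nonzero admissible polynomial that vanishes on $\K^{r+1}$, contrary to Proposition~\ref{zero}. Put
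$$
L:=r+1,\qquad J:=\Lambda^3A,\qquad T':=\Lambda J\lceil h\rceil.
$$
Through (\ref{evaluate}), we regard admissible polynomials as functions on $\K^{r+1}$, and we write $\|\cdot\|$ for the maximum norm of such functions. The number of admissible monomials is
$$R:=A^{2r+1}T=mA\lceil h\rceil\leq e^h.$$
Since $K\geq t\geq L$, we have $0<w\leq L/K\leq1$ and $zw\leq Lh$. Hence every admissible monomial $\phi$ satisfies
\begin{equation}\label{norm}
\|\phi\|\leq(2e^h)^{LA}\leq e^{\Lambda Ah}.
\end{equation}
If $P$ is admissible and has integer coefficients, then its value at $(k_0,\dots,k_r)$ is a rational number whose denominator divides $(k_0\cdots k_r)^{A+T}$. This product is at most $e^{2L\Lambda Ah}\leq e^{\Lambda^2Ah}$. It therefore suffices to find a nonzero such $P$ with
\begin{equation}\label{goal}
\|P\|<e^{-\Lambda^2Ah}.
\end{equation}

The main point is that all $R$ monomials lie very near a space of much smaller dimension. Let $V$ be the real span of the functions
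$$
(k_0\cdots k_r)^J\,w^\sigma\prod_{l=1}^r\theta_{k_l}^{\mu_l}a_l^{\nu_l},
$$
where the exponents are integers with $|\mu_l|<2J$, $0\leq\nu_l<3J$ and $0\leq\sigma<3T'$. Since $A=\Lambda^{10r}$, we have
\begin{equation}\label{dimension}
\dim V\leq3T'(12J^2)^r=\frac{3\cdot12^r\Lambda^{6r+4}}{A}\,R\leq\frac R{\Lambda^3}.
\end{equation}
We claim that for every admissible monomial
$$\phi=x_0^{\alpha_0}\cdots x_r^{\alpha_r}a_1^{\beta_1}\cdots a_r^{\beta_r}w^\tau$$
there is a function $v\in V$ with
\begin{equation}\label{approx}
\|\phi-v\|\leq e^{-Jh/5}.
\end{equation}

We obtain $v$ by two truncations. First, expand each $x_l^{\alpha_l}$ by Lemma~\ref{series}, and keep the terms with $j<J$. By (\ref{sizes}), the $j$th term has absolute value at most $2^Ae^{Ah-jh/4}$. So the series and its partial sums are bounded by $e^{2Ah}$, and the discarded tail is bounded by $e^{2Ah-Jh/4}$. The first truncation therefore changes $\phi$ by at most
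$$Le^{2LAh-Jh/4}\leq\tfrac12e^{-Jh/5}.$$

What remains is a sum of $J^L$ terms, indexed by $0\leq j_0,\dots,j_r<J$. Put $\gamma_l:=\alpha_l-j_l$, so that $|\gamma_l|<J$. Using the identity $\theta_{k_0}\cdots\theta_{k_r}=c^{-L/g}e^{zw}$ to eliminate $\theta_{k_0}$, we write each term as
\begin{equation}\label{term}
\bigg(c^{-L\gamma_0/g}\,w^\tau\prod_{l=0}^rb_{\alpha_l,j_l}(k_l)\prod_{l=1}^r\theta_{k_l}^{\gamma_l-\gamma_0}a_l^{\beta_l}\bigg)\,e^{\gamma_0zw}.
\end{equation}
By Lemma~\ref{series} and (\ref{sizes}), the expression in parentheses is at most $e^{4LJh}$ in absolute value. The second truncation replaces $e^{\gamma_0zw}$ by its Taylor polynomial of degree less than $T'$ in $w$. Since $|\gamma_0zw|\leq LJh\leq T'/20$, the Taylor remainder is at most
$$
e^{T'/20}\,\frac{(T'/20)^{T'}}{T'!}\leq e^{T'/20}\left(\frac e{20}\right)^{T'}\leq e^{-T'}\leq e^{-20LJh}.
$$
The total change is at most $J^Le^{-16LJh}\leq\frac12e^{-Jh/5}$.

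Let $v$ be the resulting function. To see that $v\in V$, note that $b_{\alpha_l,j_l}(k_l)$ is $k_l^J$ times a polynomial of degree at most $J$ in $1/k_l$. For $l=0$ we substitute $1/k_0=w-a_1-\dots-a_r$. After the factor $(k_0\cdots k_r)^J$ is taken out, the truncation of (\ref{term}) has degree less than $A+2J\leq3J$ in each $a_l$, and degree less than $T+J+T'\leq3T'$ in $w$. Also $|\gamma_l-\gamma_0|<2J$. This proves (\ref{approx}).

We now apply the box principle. Let $\phi_1,\dots,\phi_R$ be the admissible monomials, and let $v_1,\dots,v_R\in V$ be their approximations. There are at least $e^{AhR}$ integer vectors $(p_1,\dots,p_R)$ with $0\leq p_i\leq e^{Ah}$. By (\ref{norm}) and (\ref{approx}), each sum $\sum p_iv_i$ has norm at most $\rho:=e^{2\Lambda Ah}$. Put $\delta:=\frac13e^{-\Lambda^2Ah}$. Comparing volumes in $V$ and using (\ref{dimension}), we see that a set of points of norm at most $\rho$, any two of which are more than $\delta$ apart, has at most
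$$
(1+2\rho/\delta)^{\dim V}\leq\exp\left(2\Lambda^2Ah\cdot\frac R{\Lambda^3}\right)<e^{AhR}
$$
elements. Hence two distinct vectors $(p_i)$ and $(p_i')$ satisfy $\|\sum(p_i-p_i')v_i\|\leq\delta$. The polynomial $P:=\sum(p_i-p_i')\phi_i$ is nonzero and admissible, it has integer coefficients, and
$$
\|P\|\leq\delta+Re^{Ah}e^{-\Lambda^3Ah/5}\leq2\delta.
$$
This gives (\ref{goal}), so $P$ vanishes on $\K^{r+1}$. By Proposition~\ref{zero}, no crowded set exists.

Finally, the lengths $k\leq\log N$ are covered by at most $2\Lambda$ intervals $[K,2K)$ with $K$ a power of two, and each of these contains the lengths of fewer than $W$ large solutions. With Lemma~\ref{small}, we obtain $M_f(N)=O(\Lambda W)$. For large $N$, it follows that
$$
M_f(N)\leq W^{6/5}=(\log N)^{3\log_4N/\log_3N}.
$$
\qed

\end{document}
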